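\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarq}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{\Large\bf An integral test for recurrence and the sharp phase diagram\\ of some time-inhomogeneous diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract: }We consider a one-dimensional diffusion whose drift is nondecreasing in time and has an arbitrary shape in space. We prove that it comes down to a given level almost surely if and only if an explicit integral diverges. This integral is built from the scale functions and speed measures of the frozen equations. The test is applied to a Brownian motion in $\RR^d$ with drift $a(t)|x|^{\alpha-1}x$, which Gradinaru and Offret classified for $d=1$ and $a(t)=\rho t^{-\beta}$. In every dimension, with the power law replaced by a monotonicity assumption, we obtain necessary and sufficient conditions on $a$ for recurrence, transience and almost sure explosion. They exhibit transitions at iterated logarithm scales, with explicit constants. We also find the exact lower envelope for $\alpha<-1$, where only a bound was known.}\\

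{\small\noindent{\bf R\'esum\'e : }Nous \'etablissons un test int\'egral de r\'ecurrence, n\'ecessaire et suffisant, pour les diffusions r\'eelles dont la d\'erive cro\^it avec le temps. Appliqu\'e au mouvement brownien de $\RR^d$ de d\'erive $a(t)|x|^{\alpha-1}x$, il caract\'erise la r\'ecurrence, la transience et l'explosion presque s\^ure en toute dimension, sous de simples hypoth\`eses de monotonie. Nous d\'eterminons aussi l'enveloppe inf\'erieure exacte lorsque $\alpha<-1$.}

\section{Introduction}

Let $B$ be a standard Brownian motion in $\RR^d$, $d\geq1$, and let $X$ be a solution of
\begin{equation}\label{eq}
dX_t=dB_t+a(t)\,|X_t|^{\alpha-1}X_t\,dt,\qquad t\geq1,\quad X_1=x_0\neq0,
\end{equation}
where $\alpha\in\RR$ and $a$ is a locally bounded Borel function. The origin is repulsive when $a>0$ and attractive when $a<0$. We call $X$ {\sl recurrent} if $\liminf_{t\to\infty}|X_t|=0$ a.s., and {\sl transient} if $|X_t|\to\infty$ a.s. Three questions guide this paper. For exactly which functions $a$ is $X$ recurrent? For which ones does it explode almost surely? When the repulsion is singular, how close to the origin does $X$ come?

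Gradinaru and Offret \cite{GO} obtained the phase diagram for $d=1$ and $a(t)=\rho t^{-\beta}$. For $\rho>0$ it reads as follows. If $|\alpha|<1$, $X$ is recurrent when $2\beta\geq\alpha+1$ and transient otherwise. If $\alpha>1$, it explodes almost surely exactly when $2\beta\leq\alpha+1$. If $\alpha<-1$, it is recurrent exactly when $\beta\geq0$. The value of $\rho$ matters only at the two points $(\alpha,\beta)=(-1,0)$ and $(1,1)$. They also computed limit laws and pathwise envelopes, with one constant left undetermined: for $\alpha<-1$ and $2\beta>\alpha+1$, their Theorem 4.7 gives only
\begin{equation}\label{GObound}
\liminf_{t\to\infty}\frac{|X_t|}{L_{\rho,\alpha,\beta}(t)}\geq1\quad\mbox{a.s.},\qquad
L_{\rho,\alpha,\beta}(t):=\Big(\frac{|\alpha+1-2\beta|}{2\rho}\,t^\beta\ln t\Big)^{\frac1{\alpha+1}}.
\end{equation}

The discrete model behind (\ref{eq}) is due to Menshikov and Volkov \cite{MV}. Ngoc and Nguyen recently completed its classification on the half-line for $|\alpha|<1$ and $\beta\geq0$ \cite{NN2}, and proved limit theorems for a version in $\RR^d$ \cite{NN1}. In these works the time dependence is again a power. Bao and Wang \cite{BW} study quantitative asymptotics for L\'evy-driven equations with vanishing drifts.

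Integral criteria are known for some other models which change monotonically in time. Dembo, Huang and Sidoravicius \cite{DHS} treat Brownian motion and random walk in growing domains, and Kumamoto, Kijima and Shirai \cite{KKS} treat growing trees and hypercubes by a monotone coupling. Pinsky \cite{Pi} adds a power drift to the model of \cite{DHS} and finds the critical growth rate, leaving a borderline case open. The criteria of Hajek \cite{Ha} and of Chan and Williams \cite{CW} for simulated annealing are of the same nature. For monotone conductances, \cite{ABGK,LP} address a different question: whether the walk inherits the type of a fixed network. To our knowledge, no counterpart of the scale function criterion was available for a general drift which is monotone in time.

Our main result, Theorem \ref{test}, is such a criterion. Consider $dZ_t=dW_t+b(t,Z_t)dt$ above a level $h$, with $b$ nondecreasing in $t$. Freeze the drift at time $t$ and reflect the resulting diffusion at $h$. Find the point which it reaches from $h$ in mean time $u$, and let $1/\lambda_t(u)$ be the product of the scale and the speed measure of the interval between $h$ and this point. Then, provided the frozen diffusions do not explode,
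\begin{equation*}
Z\mbox{ hits }h\mbox{ almost surely}\quad\Longleftrightarrow\quad\int^\infty\frac{dt}{t^2}\int_0^tu\,\lambda_t(u)\,du=\infty .
\end{equation*}
We assume no ergodicity, no scaling property and no continuity in time. The level $h$ may also recede with time.

Combined with the scaling transformations of \cite{GO}, the test and the estimates behind it replace each of the boundaries recalled above by a necessary and sufficient condition on $a$, in every dimension (Theorems \ref{thA}, \ref{thB}, \ref{thD}, \ref{thE} and \ref{thC}). For instance, set, for $\alpha>-1$, $\alpha\neq1$ and $a>0$,
\begin{equation}\label{defD}
\kappa(t):=t^{\frac{\alpha+1}2}a(t),\qquad c_\alpha:=\frac{|1-\alpha|}{2(1+\alpha)},\qquad D(t):=c_\alpha\,(2\kappa(t))^{\frac2{1-\alpha}}.
\end{equation}
If $d=1$, $|\alpha|<1$ and $\kappa$ is monotone, then $X$ is recurrent if and only if $\int^\infty(1+D)^{c_\alpha}e^{-D}\,dt/t=\infty$. Table \ref{tab} lists some thresholds that follow. We also prove that the lower limit in (\ref{GObound}) equals $2^{1/|\alpha+1|}$, so that this bound is never attained, and we settle the one-dimensional borderline case of \cite{Pi}.

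\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
range & $a(t)$ for large $t$ & behaviour\\ \hline
$|\alpha|<1$, $d=1$ & $\rho\,t^{-(\alpha+1)/2}(\ln_2t)^{(1-\alpha)/2}$ & recurrent iff $\rho\leq\rho_\alpha$\\
$|\alpha|<1$, $d=2$ & $\rho\,t^{-(\alpha+1)/2}(\ln_3t)^{(1-\alpha)/2}$ & recurrent iff $\rho\leq\rho_\alpha$\\
$\alpha>1$, $d\geq1$ & $\rho\,t^{-(\alpha+1)/2}(\ln_2t)^{(1-\alpha)/2}$ & explodes a.s. iff $\rho\geq\rho_\alpha$\\
$\alpha=-1$, $d\geq1$ & $1-d/2+\rho\ln_3t/\ln t$ & recurrent iff $\rho\leq1$\\
$\alpha<-1$, $d=1$ & $\rho\ln t$ & $\liminf|X_t|=(4\rho/|\alpha+1|)^{1/|\alpha+1|}$\\
$\alpha<-1$, $d=2$ & $\rho\ln_2t$ & $\liminf|X_t|=(2\rho/|\alpha+1|)^{1/|\alpha+1|}$\\
$\alpha>-1$, $d\geq3$ & $-\rho\,t^{-\beta}$ & recurrent iff $d\beta\leq\alpha+1$\\ \hline
\end{tabular}
\caption{Some thresholds. Here $\rho>0$, $\rho_\alpha:=\frac12c_\alpha^{(\alpha-1)/2}$, $\ln_2:=\ln\ln$ and $\ln_3:=\ln\ln\ln$.}\label{tab}
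\end{table}

Freezing the coefficients on long blocks of time is the method of \cite{DHS,KKS,Pi}. What makes it exact for an arbitrary drift is a pair of hitting estimates with universal constants (Lemma \ref{hit}). They belong to the circle of ideas of Krein's theory of strings \cite{KW}; related two-sided bounds on Weyl functions are given in \cite{Re}. Some assumption on the time dependence is unavoidable (Remark \ref{rk}). We do not extend the limit laws and upper envelopes of \cite{GO}. Nor do we separate, within recurrence, the case of convergence to $0$, which is an annealing problem of the type studied in \cite{CW}.

Section 2 introduces the rescaled and the frozen equations. The general test is proved in Section 3 and applied to (\ref{eq}) in Section 4. Two technical lemmas are proved in the Appendix.

\section{Scaling transformations and frozen equations}

The letters $c,C$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$. We often use the following consequence of Gronwall's lemma. Let $Y,Y'$ be continuous processes driven by the same Brownian motion, with $Y\leq Y'$ initially. If $d(Y-Y')\leq(g(t,Y)-g(t,Y'))dt$ on $\{Y>Y'\}$, for some $g$ locally Lipschitz in space, then $Y\leq Y'$. This is what {\sl by comparison} means below. It covers ordered drifts, and it allows reflection terms which do not increase $Y-Y'$ on $\{Y>Y'\}$.

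\subsection{The radial equation and its scaling transformations}

Throughout, $X$ is any weak solution of (\ref{eq}), defined up to its explosion time $\zeta$; uniqueness at the origin is never used. We assume $a>0$ when $\alpha<-1$, and $d+2a>1$ when $\alpha=-1$. If $\alpha\leq1$ or $a\leq0$, the outward drift grows at most linearly and $\zeta=\infty$. By It\^o's formula, $R:=|X|$ satisfies, for a linear Brownian motion $W$,
\begin{equation}\label{radial}
dR_t^2=2R_t\,dW_t+\big(d+2a(t)R_t^{\alpha+1}\big)dt,\qquad
dR_t=dW_t+\Big(\frac{d-1}{2R_t}+a(t)R_t^\alpha\Big)dt\quad\mbox{on }\{R_t>0\}.
\end{equation}
By comparison with Bessel processes, $X$ is transient if $d\geq3$, $a\geq0$ and $\alpha\leq1$, and it is recurrent if $d\leq2$ and $a\leq0$. We shall also need that
\begin{equation}\label{spread}
\limsup_{t\to\infty}R_t/\sqrt t\geq1/2\quad\mbox{a.s.},\qquad\mbox{when }a\geq0\mbox{ and }\alpha\leq1.
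\end{equation}
Indeed, $R_t^2-t$ is then a local submartingale, so the time needed after $t$ to leave $[0,\sqrt{t/2})$ has conditional mean at most $t/2$. With conditional probability at least $1/2$ there is thus some $u\in[t,2t]$ with $R_u\geq\sqrt u/2$, and the conditional Borel--Cantelli lemma gives (\ref{spread}).

We use the two changes of scale of \cite[Section 2]{GO}. Each produces a process $Z$ with unit diffusion coefficient. The {\sl exponential transformation} $Z_s:=e^{-s/2}R_{e^s}$ gives, on $(0,\infty)$, the drift
\begin{equation}\label{expo}
b(s,z)=\frac{d-1}{2z}+\kappa(e^s)z^\alpha-\frac z2 .
\end{equation}
For $\theta<1/2$, the {\sl power transformation} $Z_s:=t^{-\theta}R_t$, with $s=t^{1-2\theta}/(1-2\theta)$, gives the drift
\begin{equation}\label{power}
b(s,z)=\frac{d-1}{2z}+t^{\theta(\alpha+1)}a(t)\,z^\alpha+\frac{\omega z}s,\qquad\omega:=-\frac\theta{1-2\theta}.
\end{equation}

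\subsection{Frozen equations}

Let $-\infty<h<r\leq\infty$ and let $g$ be locally Lipschitz on $[h,r)$. Choose $p>0$ with $p'=2gp$ and set
\begin{equation*}
S(z):=\int_h^z\frac{dy}{p(y)},\qquad M(z):=2\int_h^zp(y)\,dy,\qquad\tau(z):=\int_h^zM\,dS,\qquad\Gamma(z):=S(z)M(z).
\end{equation*}
Thus $S$ and $dM$ are the scale function and the speed measure of the diffusion $Y$ with generator $\frac12f''+gf'$, reflected at $h$, and $\tau(z)$ is the mean time it takes to go from $h$ to $z$. The functions $\tau$ and $\Gamma$ do not depend on the normalisation of $p$. We have $\frac12\tau''+g\tau'=1$ and $\tau\leq\Gamma$. If $g\geq0$ on $[h,z]$, then $\tau(z)\leq(z-h)^2$.

We call $(g,h)$ a {\sl frozen pair} if $\tau(r-)=\infty$, which is Feller's condition for $Y$ not to reach $r$. Its {\sl rate} and its {\sl averaged rate} are
\begin{equation}\label{rates}
\lambda(u):=\frac1{\Gamma(\tau^{-1}(u))}\qquad\mbox{and}\qquad\Lambda(T):=\frac1{T^2}\int_0^Tu\,\lambda(u)\,du .
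\end{equation}
The function $\lambda$ is decreasing and $u\lambda(u)\leq1$. It is convenient to introduce $\sigma:=S\circ\tau^{-1}$. Since $\sigma'=1/(M\circ\tau^{-1})$, this function is concave, and $\lambda=\sigma'/\sigma$. The next lemma is proved in the Appendix.

\begin{lem}\label{hit}
There are universal constants $c_0,C_0>0$ such that, for every frozen pair and every $T>0$:
\begin{enumerate}
\item[i)] $\PP_h(Y\mbox{ visits }h\mbox{ during }[T,32T])\leq C_0\,T\Lambda(T)$;
\item[ii)] $\PP_z(Y\mbox{ visits }h\mbox{ during }[0,6T])\geq c_0\,T\lambda(2T)$ whenever $\tau(z)\leq T$.
\end{enumerate}
\end{lem}

\noindent In most applications the rates can be estimated by choosing a single point $y$.

\begin{lem}\label{calc}
For every frozen pair, $T>0$ and $y\in(h,r)$,
\begin{equation}\label{onepoint}
\Lambda(T)\leq\frac{\tau(y)}{T^2}+\frac1{\Gamma(y)}\qquad\mbox{and}\qquad
2\Lambda(T)\geq\lambda(T)\geq\frac{M(y)}{M(r-)}\cdot\frac1{\Gamma(y)+T}.
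\end{equation}
Moreover, if $G$ is comparable to a positive nondecreasing function, then
\begin{equation}\label{mono}
\int^\infty\frac{dt}{G(t)}=\infty\quad\Longleftrightarrow\quad\int^\infty\frac{dt}{G(t)+t}=\infty\quad\Longleftrightarrow\quad\sum_n\frac{2^n}{G(2^n)+2^n}=\infty .
\end{equation}
\end{lem}

\noindent{\bf Proof.} For the first bound, use $u\lambda(u)\leq1$ when $u\leq\tau(y)$ and $\lambda(u)\leq1/\Gamma(y)$ otherwise. The inequality $2\Lambda\geq\lambda$ holds because $\lambda$ decreases. Concavity gives $\sigma(T)\leq S(y)+T/M(y)$, while $1/\sigma'(T)\leq M(r-)$; this completes (\ref{onepoint}). For (\ref{mono}) we may assume $G$ nondecreasing. If $G(t)\geq t$ for all large $t$, the two integrands are comparable. Otherwise $\int_{t/2}^tdu/(G(u)+u)\geq1/4$ for arbitrarily large $t$, and both integrals diverge. The last equivalence is Cauchy's condensation test.\fin

\section{General study of monotone drifts}

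Let $J=(l,r)$ be an open interval and $t_0>0$. Let $b:[t_0,\infty)\times J\to\RR$ be a Borel function which, on every compact set, is bounded and uniformly Lipschitz in $z$. Let $h:[t_0,\infty)\to J$ be nonincreasing. Consider
\begin{equation}\label{gen}
dZ_t=dW_t+b(t,Z_t)\,dt,
\end{equation}
and assume that its solutions do not reach $r$ in finite time. We write $\PP_{u,z}$ for the law of the solution started from $z$ at time $u$, up to its exit from $J$, and we set
\begin{equation*}
H:=\inf\{t\geq u:Z_t\leq h(t)\}\qquad\mbox{and}\qquad\pi(u,z):=\PP_{u,z}(H=\infty).
\end{equation*}
A {\sl global solution} is a continuous adapted process in $[l,r)$, defined for all $t\geq t_0$, which obeys (\ref{gen}) while it is in $J$. By pathwise uniqueness, after a stopping time $u$ at which it sits at $z\in J$, its conditional law up to the exit from $J$ is $\PP_{u,z}$.

\subsection{The integral test}

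\begin{thm}[Integral test]\label{test}
Assume that $b(t,z)$ is nondecreasing in $t$ and that each $(b(t,\cdot),h(t))$ is a frozen pair. Let $\tau_t,\lambda_t,\Lambda_t$ be the associated functions, and set
\begin{equation*}
I:=\int_{t_0}^\infty\Lambda_t(t)\,dt .
\end{equation*}
\begin{enumerate}
\item[i)] If $I<\infty$, then $\pi(u,z)>0$ whenever $z>h(u)$. Every global solution satisfies $Z_t>h(t)$ for all large $t$, a.s. on the event $\{\limsup_{t\to\infty}Z_t>\lim_{t\to\infty}h(t)\}$.
\item[ii)] If $I=\infty$ and
\begin{equation}\label{E}
\int_{t_0}^\infty\frac{\tau_t(z)}{t^2}\,dt<\infty\quad\mbox{for all }z\in(h(t_0),r),
\end{equation}
then $\pi\equiv0$. For every global solution, the set $\{t:Z_t\leq h(t)\}$ is a.s. unbounded.
\end{enumerate}
Condition (\ref{E}) always holds if $h$ is constant, or if $l$ is finite and $b(t_0,\cdot)$ is bounded below near $l$. The conclusions of i) remain true for any larger drift, and those of ii) for any smaller drift.
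\end{thm}

\begin{remarq}\label{rk}
If $b$ and $h$ do not depend on $t$, Fubini's theorem shows that $I=\infty$ if and only if $\int^\infty\sigma'/\sigma=\infty$, that is $S(r-)=\infty$. This is the usual criterion. If only $h$ moves and the speed measure is finite, (\ref{onepoint}) leads to an integral of the form found by Motoo \cite{Mo}.

Monotonicity cannot simply be dropped. For $b(t,z)=K\sin(z-t)-1$ and $h=0$, (\ref{onepoint}) gives $I=\infty$. However, $Z_t-t$ is a homogeneous diffusion with periodic drift $K\sin y-2$, whose asymptotic speed tends to $0$ as $K\to\infty$. So $Z_t\to\infty$ when $K$ is large.
\end{remarq}

\noindent{\bf Proof of Theorem \ref{test}.} We proceed in four steps.

{\sl Step a).} Assume $I<\infty$. We show that $\pi$ does not vanish identically. For large $n$, choose $t_n\in[4^n,2\cdot4^n]$ at which $\Lambda_t(t)$ does not exceed its mean over this interval. Then
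\begin{equation*}
\sum_nt_n\Lambda_{t_n}(t_n)<\infty\qquad\mbox{and}\qquad[t_{n+1}-t_n,\,t_{n+2}-t_n]\subset[t_n,32t_n].
\end{equation*}
Let $\bar h:=h(t_n)$ on $[t_n,t_{n+1})$, so that $\bar h\geq h$, and let $\bar Z$ be a solution of (\ref{gen}) reflected upwards at $\bar h$. Let $Y^n$ be the diffusion with drift $b(t_n,\cdot)$, reflected at $h(t_n)$, started from $h(t_n)$ at time $t_n$ and driven by the same Brownian motion. By comparison, $\bar Z\geq Y^n$ on $[t_n,t_{n+1}]$, and this remains true until the first visit of $Y^n$ to $h(t_n)$ after $t_{n+1}$. Hence, if $Y^n$ avoids $h(t_n)$ during $[t_{n+1},t_{n+2}]$, then $\bar Z>\bar h$ on this interval. By Lemma \ref{hit} i) and the Borel--Cantelli lemma, a.s. $\bar Z_t>\bar h(t)$ for all large $t$. So there is $N$ such that $\bar Z>\bar h$ on $[t_N,\infty)$ with positive probability. No reflection occurs after $t_N$ on this event, and therefore $\pi(t_N,z_*)>0$ for some $z_*\in J$.

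{\sl Step b).} We deduce i). By comparison, $\pi$ is nondecreasing in both variables. If $z>h(u)$, Girsanov's theorem shows that, with positive $\PP_{u,z}$-probability, $Z$ stays above $h(u)$ until time $u+t_N$ and ends above $z_*$. Thus $\pi(u,z)>0$.

Now let $Z$ be a global solution and $\Omega_0:=\{Z_t>h(t)\mbox{ for all large }t\}$. Fix $z\in J$ with $z>\lim h$, fix $u$ with $h(u)<z$, and set $u_n:=\inf\{t\geq n:Z_t\geq z\}$. For $n\geq u$ we have $\PP(\Omega_0\mid\mathcal F_{u_n})\geq\pi(u,z)>0$ on $\{u_n<\infty\}$. The left-hand side converges a.s. to the indicator of $\Omega_0$. So $\Omega_0$ holds a.s. on $\{\limsup Z_t>z\}$, and we let $z$ decrease to $\lim h$. For a larger drift, the same lower bound $\pi(u,z)$ holds by comparison.

{\sl Step c).} We establish an inequality which does not use the monotonicity of $b$. Let $\PP=\PP_{u_0,z}$, $u\geq u_0$ and $u+6T\leq t$. Let $(g,h(t))$ be a frozen pair with $g\geq b(s,\cdot)$ for all $s\in[u,t]$. From time $u$ until $H\wedge t$, the process $Z$ stays below the diffusion with drift $g$ started from $Z_u$. If the latter reaches $h(t)$ by time $u+6T$, then $H\leq u+6T$, because $h$ is nonincreasing. The Markov property and Lemma \ref{hit} ii) give
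\begin{equation}\label{key}
\PP(u<H\leq u+6T)\geq c_0\,T\lambda(2T)\;\PP\big(H>u,\ \tau(Z_u)\leq T\big).
\end{equation}

{\sl Step d).} Assume (\ref{E}) and $\pi_0:=\pi(u_0,z)>0$, where we may take $z>h(t_0)$. We prove that $I<\infty$. Put $\ve:=\pi_0/4$. Since $\tau_t'\geq0$ and $b(s,\cdot)\leq b(t,\cdot)$ for $s\leq t$, It\^o's formula and Fatou's lemma yield
\begin{equation*}
\EE\big[\tau_t(Z_u);H>u\big]\leq\tau_t(z)+u,\qquad u_0\leq u\leq t .
\end{equation*}
Let $k(t):=7(u_0+\tau_t(z))/\ve$, and let $v\in(0,1]$ satisfy $vt\geq k(t)$. Take $T=vt/7$ and $u=\ve T$. Then $u\geq u_0$ and $\tau_t(z)\leq\ve T$, so by Markov's inequality the last probability in (\ref{key}), with $g=b(t,\cdot)$, is at least $\pi_0-2\ve=\pi_0/2$. As $\lambda_t$ is decreasing, we obtain
\begin{equation*}
v\,\lambda_t(vt)\leq\frac{14}{c_0\pi_0}\cdot\frac1t\,\PP\Big(\frac{\ve vt}7<H\leq vt\Big).
\end{equation*}
For each $v$, the integral in $t$ of the right-hand side is at most $14\ln(7/\ve)/(c_0\pi_0)$. Now $\Lambda_t(t)=\int_0^1v\lambda_t(vt)\,dv$, and the values $v<k(t)/t$ contribute at most $k(t)/t^2$, since $v\lambda_t(vt)\leq1/t$. Therefore
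\begin{equation*}
I\leq\frac{14\ln(7/\ve)}{c_0\pi_0}+\int_{t_0}^\infty\frac{k(t)}{t^2}\,dt<\infty .
\end{equation*}
Hence $I=\infty$ forces $\pi\equiv0$, and by comparison the same holds for any smaller drift. Applying this at integer times gives the statement on global solutions.

Finally, $\tau_t(z)=2\iint_{h(t)<x<y<z}\exp(-2\int_x^yb(t,\cdot))\,dx\,dy$ and $b(t,\cdot)\geq b(t_0,\cdot)$. So $\tau_t(z)$ is bounded in $t$ in the two cases mentioned in the theorem.\fin

\subsection{Two complements}

The first complement will serve when the drift is not monotone but the process is known to be diffusive.

\begin{prop}\label{diffusive}
Let $J=(0,\infty)$ and $z>h(u_0)$. Assume that there are a Borel set $A$ and a constant $C_1$ such that, for every $\ve\in(0,1/7]$:
\begin{enumerate}
\item[i)] $\EE_{u_0,z}[Z_{\ve t}^2;H>\ve t]\leq C_1\ve t$ for all large $t\in A$;
\item[ii)] for large $t\in A$ there are frozen pairs $(g_t,h(t))$, with $g_t\geq0$ and $g_t\geq b(s,\cdot)$ for $s\in[\ve t,t]$, whose rates satisfy $\int_A\lambda_t(t)\,dt=\infty$.
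\end{enumerate}
Then $\pi(u_0,z)=0$.
\end{prop}

\noindent{\bf Proof.} Since $g_t\geq0$, we have $\tau_t(y)\leq y^2$. For large $t\in A$, (\ref{key}) with $u=\ve t$ and $T=t/7$ gives
\begin{equation*}
t^{-1}\,\PP_{u_0,z}(\ve t<H\leq t)\geq\frac{c_0}7\,\lambda_t(t)\,\big(\pi(u_0,z)-7C_1\ve\big).
\end{equation*}
The integral of the left-hand side is at most $\ln(1/\ve)$. Hence $\pi(u_0,z)\leq7C_1\ve$ for every $\ve$.\fin

The second one concerns the diffusion with drift $\rho x^\gamma$, where $\rho>0$ and $\gamma>-1$, reflected at both ends of $[1,f(t)]$, with $f(t)=(\frac{1+\gamma}{2\rho}\ln t)^{1/(1+\gamma)}$ for large $t$. Pinsky \cite[Theorem 1]{Pi} proved that this growth rate is critical, and that the process is recurrent if $\gamma\geq-1/2$. In the remark following that theorem (arXiv version), recurrence is also expected for $\gamma<-1/2$. His condition is in fact sharp.

\begin{prop}
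If $-1<\gamma<-1/2$, the set of times at which this diffusion visits $1$ is a.s. bounded.
\end{prop}

\noindent{\bf Proof.} After a large time $T$, the process dominates the diffusion started from $1$, reflected at $1$, with drift $\rho x^\gamma-((f(T)-x)^{-1}-1)_+$. The latter never reaches $f(T)$. For $y=f(T)-1$ we have $\tau(y)\leq y^2$ and
\begin{equation*}
\Gamma(y)\geq c\,y^{-\gamma}\exp\Big(\frac{2\rho y^{1+\gamma}}{1+\gamma}\Big)\geq c\,T(\ln T)^{-\frac\gamma{1+\gamma}}.
\end{equation*}
By Lemma \ref{hit} i) and (\ref{onepoint}), a visit to $1$ during $[2T,4T]$ has probability $O((\ln T)^{\gamma/(1+\gamma)})$. The exponent is less than $-1$, so these probabilities are summable along $T=2^n$.\fin

\section{Asymptotic behaviour of solutions}

We return to equation (\ref{eq}). The monotonicity assumptions below are needed only for large $t$. We leave aside $\alpha=1$, for which $X$ is an explicit rescaled and time-changed Brownian motion.

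\subsection{Behaviour near the critical line $2\beta=\alpha+1$}

Recall the notation (\ref{defD}); on the critical line of \cite{GO}, $\kappa$ is constant. Set $w=w(s):=(2\kappa(e^s))^{1/(1-\alpha)}$, so that $D(e^s)=c_\alpha w^2$. For the drift (\ref{expo}) frozen at time $s$ we can take
\begin{equation}\label{pF}
p(z)=z^{d-1}e^{F(z)},\qquad F(z):=w^2f\Big(\frac zw\Big),\qquad f(x):=\frac{x^{\alpha+1}}{\alpha+1}-\frac{x^2}2 .
\end{equation}
We have $f'(1)=0$, $f''(1)=\alpha-1$ and $|f(1)|=c_\alpha$. Thus the potential $-F$ has at $w$ a well of depth $D$ if $|\alpha|<1$, and a barrier of height $D$ if $\alpha>1$.

\begin{thm}[Repulsive case]\label{thA}
Assume that $|\alpha|<1$, $a>0$, $\kappa$ is monotone and $d\in\{1,2\}$. Then $X$ is recurrent or transient according as $I_d=\infty$ or $I_d<\infty$, where
\begin{equation*}
I_1:=\int^\infty(1+D(t))^{c_\alpha}\,e^{-D(t)}\,\frac{dt}t\qquad\mbox{and}\qquad I_2:=\int^\infty\frac{e^{-D(t)}}{\sqrt{1+D(t)}}\,\frac{dt}{t\ln t}.
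\end{equation*}
If $d=1$ and $I_1=\infty$, the zero set of $X$ is a.s. unbounded.
\end{thm}

\begin{thm}[Explosive case]\label{thB}
Assume that $\alpha>1$, $a>0$, $\kappa$ is monotone and $d\geq1$. Then $\zeta<\infty$ a.s. if and only if
\begin{equation}\label{IB}
\int^\infty(1+D(t))^{\frac{d-1}2}\,e^{-D(t)}\,\frac{dt}t=\infty .
\end{equation}
\end{thm}

\begin{remarq}
For $a(t)=\rho t^{-\beta}$, the function $D$ is either bounded or a positive power of $t$, and for $d=1$ one recovers the boundaries found in \cite{GO}. In the first three lines of Table \ref{tab}, $D$ equals $(\rho/\rho_\alpha)^{2/(1-\alpha)}$ times $\ln_2t$ or $\ln_3t$, which gives the stated thresholds. As $\alpha\to1$, $\rho_\alpha$ tends to $1/2$, the critical value of the linear model \cite{GO,MV}. For $\alpha=0$, $I_1$ has the form of Kolmogorov's test for the curve $2\kappa(t)\sqrt t$.
\end{remarq}

\noindent{\bf Proof of Theorem \ref{thA}.} If $\kappa$ is nonincreasing, then $I_d=\infty$, and comparison reduces the claim to the case of a constant $\kappa$. So we assume that $\kappa$ is nondecreasing, and then $w\geq w_0>0$. Fix $\eta>0$. We apply Theorem \ref{test} to the drift (\ref{expo}) on $J=(0,\infty)$, with $h(s):=\eta e^{-s/2}$ and $s$ so large that $h(s)\leq(w_0\wedge1)/2$. Condition (\ref{E}) holds because $b\geq-z/2$.

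{\sl Step a).} We estimate $\Gamma_s(w)$. We have $f(x)\leq c_\alpha-c(x-1)^2$ on $[0,\infty)$ and $f(x)\geq c_\alpha-C(x-1)^2$ on $[1/2,1]$. Hence
\begin{equation*}
M_s(w)\asymp M_s(\infty)\asymp w^{d-1}e^{c_\alpha w^2}.
\end{equation*}
On $[0,1]$ we have $c_\alpha x^{\alpha+1}\leq f(x)\leq x^{\alpha+1}/(\alpha+1)$. So $F(z)\asymp(z/\ell)^{\alpha+1}$ on $[0,w]$, where $\ell:=w^{-2c_\alpha}\leq C(w\wedge1)$. It follows that $S_s(w)=\int_h^wz^{1-d}e^{-F(z)}dz$ is at most $C\ell$ if $d=1$, and at most $C(1+\ln_+(\ell/h))\leq Cs$ if $d=2$. If $w\leq s^{1/4}$ and $s$ is large, then $\ln(\ell/h)\geq s/4$, and integrating over $[h,\ell\wedge w]$ gives matching lower bounds. Therefore, setting
\begin{equation*}
G(s):=w^{-2c_\alpha}e^{c_\alpha w^2}\quad\mbox{if }d=1,\qquad G(s):=s\,w\,e^{c_\alpha w^2}\quad\mbox{if }d=2,
\end{equation*}
we have $\Gamma_s(w)\leq CG(s)$ for all large $s$, and $\Gamma_s(w)\geq cG(s)$ if in addition $w\leq s^{1/4}$. The function $G$ is comparable to a nondecreasing one, and $I_d=\infty$ if and only if $\int^\infty ds/G(s)=\infty$.

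{\sl Step b).} Assume $I_d=\infty$. By (\ref{onepoint}) with $y=w$, $\Lambda_s(s)\geq c/(G(s)+s)$, so $I=\infty$ by (\ref{mono}). Thus $R_t\leq\eta$ at arbitrarily large times, for every $\eta>0$.

When $d=1$, the bound $\Gamma_s(w)\leq CG(s)$ holds for every small positive nonincreasing function $h$, and so does the conclusion of Theorem \ref{test} ii). Suppose that with positive probability $Z$ has no zero after some fixed time. On this event the subsequent minima of $Z$ over the intervals $[n,n+1]$ are positive. By the Borel--Cantelli lemma we could then choose $h$ decreasing so fast that $Z_s>h(s)$ eventually, a.s. on this event. This is a contradiction.

{\sl Step c).} Assume $I_d<\infty$. Replacing $w$ by $w\wedge s^{1/4}$ lowers the drift, preserves its monotonicity and keeps $\int^\infty ds/G$ finite. So we may assume $w\leq s^{1/4}$. The drift is nonnegative on $(0,w]$, whence $\tau_s(w)\leq w^2\leq\sqrt s$. By (\ref{onepoint}), $\Lambda_s(s)\leq s^{-3/2}+C/G(s)$, so $I<\infty$. Theorem \ref{test} i) and (\ref{spread}) show that $R_t>\eta$ eventually, for every $\eta$.\fin

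\noindent{\bf Proof of Theorem \ref{thB}.} If $\kappa$ does not tend to $0$, then (\ref{IB}) holds. By comparison we may then replace $\kappa$ by a smaller function, decreasing to $0$ so slowly that (\ref{IB}) still holds. So we assume that $w$ increases to infinity.

We use Sections 2 and 3 after the symmetry $z\mapsto-z$. The barrier is now at $w$, above the process, and $S(y)=\int_y^w1/p$, $M(y)=2\int_y^wp$. On $[0,w]$ the function $F$ is decreasing, $-z^2/2\leq F(z)\leq-c_\alpha z^2$, and $F(z)+c_\alpha w^2\asymp(w-z)^2$. Hence, for $w\geq2$,
\begin{equation}\label{estB}
M(1)\asymp1,\qquad\tau(1)\leq w^{d+1},\qquad\Gamma(1)\asymp G(s):=w^{1-d}e^{c_\alpha w^2}.
\end{equation}
Condition (\ref{IB}) means that $\int^\infty ds/G(s)=\infty$.

{\sl Step a).} Assume $\int^\infty ds/G<\infty$. Replace $w$ by $w\wedge\ln s$ and add $(1/z-1)_+$ to the drift. Both changes raise the drift, which remains nonincreasing in $s$. The integral remains finite, (\ref{estB}) is still valid, and $0$ is now inaccessible. By (\ref{onepoint}) with $y=1$, we get $I<\infty$. By Theorem \ref{test} i), the modified process started from $1$ at a large time $s_0$ stays below $\ln s$ forever with positive probability. By Girsanov's theorem, the event $\{\zeta>e^{s_0},\,Z_{s_0}\leq1\}$ has positive probability. Hence $\PP(\zeta=\infty)>0$ by comparison.

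{\sl Step b).} Assume $\int^\infty ds/G=\infty$. Fix a large $s$ such that $w:=w(2s)\leq\ln s$. Let $Y$ be the diffusion on $\RR$, started from $0$ at time $s$, with drift
\begin{equation*}
\frac{d-1}{2(z\vee1)}+g_w(z),\qquad g_w(z):=\frac12w^{1-\alpha}z_+^\alpha-\frac z2 .
\end{equation*}
The process $Z$ has the drift (\ref{expo}), plus a nondecreasing local time term at $0$ when $d=1$. So $Z\geq Y$ on $[s,2s]$ as long as $Z$ has not exploded. For $Y$, the estimates (\ref{estB}) hold with $G(2s)$, and moreover $M(-\infty)\leq C$ and $\tau(0)\leq Cw^{d+1}\leq s/12$. By Lemma \ref{hit} ii) with $T=s/12$, and by (\ref{onepoint}), $Y$ reaches $w$ before time $3s/2$ with probability at least $cs/(G(2s)+s)$.

{\sl Step c).} We check that, from $w$, $Y$ explodes within a time $O(\ln w)$ with probability bounded below. Put $m:=(\alpha-1)/2$. By convexity, $g_w(z)\geq m(z-w)$ on $\RR$. Comparing with a linear equation, $Y$ reaches $w+2$ within one unit of time with probability at least $c$. Restart the clock and the Brownian motion at that moment, and consider the event $\{W_u>-1-mu/2\mbox{ for all }u\geq0\}$, which has probability $1-e^{-m}$. Since $g_w\geq m$ on $[w+1,\infty)$, we have on this event
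\begin{equation*}
Y_u>w+1+\frac12\int_0^ug_w(Y_v)\,dv
\end{equation*}
as long as $Y\geq w+1$, and hence up to the explosion of $Y$. As $g_w$ is increasing on $[w,\infty)$, this explosion occurs before time $2\int_{w+1}^\infty dz/g_w(z)=4\int_{1+1/w}^\infty dx/(x^\alpha-x)=O(\ln w)$.

Consequently, given the past and no explosion by time $s$, $Z$ explodes by time $2s$ with probability at least $cs/(G(2s)+s)$. The sum of these numbers over $s=2^n$ diverges by (\ref{mono}), and the terms with $w(2s)>\ln s$, which we excluded, have a finite sum. Hence $\zeta<\infty$ a.s.\fin

\subsection{Behaviour for a nonintegrable singularity: $\alpha\leq-1$}

For $\alpha<-1$ we put $\mu:=|\alpha+1|$. The next theorem describes the lower functions of $|X|$. It contains both the recurrence criterion and the exact form of (\ref{GObound}).

\begin{thm}[Singular case]\label{thD}
Assume that $\alpha<-1$, $a>0$ and $d\in\{1,2\}$. Let $\eta$ be a positive function. Assume that, for some $\theta<1/2$, $t^{-\theta\mu}a(t)$ is nondecreasing and $t^{-\theta}\eta(t)$ is nonincreasing. Set $E(t):=\frac2\mu a(t)\eta(t)^{-\mu}$. Then the set $\{t:|X_t|\leq\eta(t)\}$ is a.s. unbounded or a.s. bounded according as
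\begin{equation}\label{ID}
\int^\infty\Big(\frac{\sqrt t}{\eta(t)}\Big)^{2-d}E(t)\,e^{-E(t)}\,\frac{dt}t
\end{equation}
diverges or converges.
\end{thm}

\begin{cor}\label{corD}
Assume that $\alpha<-1$. The following equalities hold almost surely.
\begin{enumerate}
\item[i)] If $a$ is positive and monotone, then
\begin{equation*}
\liminf_{t\to\infty}|X_t|^\mu=\frac4\mu\liminf_{t\to\infty}\frac{a(t)}{\ln t}\quad(d=1),\qquad
\liminf_{t\to\infty}|X_t|^\mu=\frac2\mu\liminf_{t\to\infty}\frac{a(t)}{\ln_2t}\quad(d=2).
\end{equation*}
\item[ii)] If $a(t)=\rho t^{-\beta}$ with $\rho>0$ and $2\beta>\alpha+1$, then
\begin{equation*}
\liminf_{t\to\infty}\frac{|X_t|}{L_{\rho,\alpha,\beta}(t)}=2^{1/\mu}\quad(d=1),\qquad
\liminf_{t\to\infty}\Big(\frac\mu{2\rho}\,t^\beta\ln_2t\Big)^{1/\mu}|X_t|=1\quad(d=2).
\end{equation*}
\end{enumerate}
\end{cor}

\begin{thm}[Bessel case]\label{thE}
Assume that $\alpha=-1$, $d\geq1$ and $a$ is monotone. Set $\nu(t):=a(t)+d/2-1$. Then $X$ is recurrent or transient according as
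\begin{equation}\label{IE}
\int^\infty\frac{\nu(t)}{t^{\nu(t)}-1}\,\frac{dt}t
\end{equation}
diverges or converges, the first fraction being read as $1/\ln t$ when $\nu(t)=0$.
\end{thm}

\noindent The bounds (\ref{onepoint}) are too rough for Theorem \ref{thD}. We use instead the following estimate, proved in the Appendix. Write $v_1(T):=\sqrt T$ and $v_2(T):=\ln T$.

\begin{lem}\label{sing}
Fix $d\in\{1,2\}$, $K\in\RR$ and $\mu,\ell_0,E_0>0$. Consider on $[h,\infty)$, $h>0$, the drift
\begin{equation*}
g(z)=\frac{d-1}{2z}+\frac{\ell^\mu}{z^{\mu+1}}+\frac{Kz}T,\qquad\mbox{where}\quad\ell_0\leq\ell\leq T^{1/8}\quad\mbox{and}\quad E:=\frac2\mu\Big(\frac\ell h\Big)^\mu\geq E_0 .
\end{equation*}
Set $Q:=h^{2-d}e^E/E$ and $\chi:=T^{-d/2}(Q+v_d(T))^{-1}$. For large $T$, uniformly in $\ell$ and $h$, we have $\lambda(T)\geq c\chi$ and $\Lambda(T)\leq C\chi+T^{-3/2}$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{thD}.} We use the power transformation, with $h(s):=t^{-\theta}\eta(t)$ and $\ell(s)^\mu:=t^{-\theta\mu}a(t)$. The drift (\ref{power}) is that of Lemma \ref{sing} with $T=s$ and $K=\omega$, and the two definitions of $E$ agree. The functions $\ell$ and $E$ are nondecreasing, so
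\begin{equation*}
Q\asymp\ell^{2-d}E^{-1-(2-d)/\mu}e^E
\end{equation*}
is comparable to a nondecreasing function. Up to a constant factor, (\ref{ID}) equals $\int^\infty s^{-d/2}\,ds/Q(s)$. At the times when $\ell(s)^\mu\geq\ln^2s$ we have $E\geq c\ln^2s$, because $h$ is bounded. These times therefore make a finite contribution to the integral.

{\sl Step a).} Assume that (\ref{ID}) converges. Replace $\ell^\mu$ by $\ell^\mu\wedge\ln^2s$ and $\omega$ by $-|\omega|$. This lowers the drift and makes it nondecreasing in $s$. By the preceding observation the integral remains finite. Lemma \ref{sing} gives $I<\infty$, and $\limsup Z_s=\infty$ by (\ref{spread}). We conclude by Theorem \ref{test} i).

{\sl Step b).} Assume that (\ref{ID}) diverges. Applying (\ref{mono}) in the variable $v_d(s)$, we get $\int^\infty\chi(s)\,ds=\infty$, and so $\int_A\chi(s)\,ds=\infty$ for $A:=\{s:\ell(s)^\mu\leq\ln^2s\}$. We verify the hypotheses of Proposition \ref{diffusive} for an arbitrary starting point. For ii), take for $g_s$ the drift of Lemma \ref{sing} with $T=s$, $\ell=\ell(s)$ and $K=|\omega|/\ve$.

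For i), let $s\in A$ and let $t$ be the original time corresponding to $\ve s$. Up to time $t$, $a^{1/\mu}$ is at most $L:=(\ln s)^{2/\mu}(1\vee t^\theta)$, and $L=o(\sqrt t)$ since $\ln s\asymp\ln t$. By (\ref{radial}), the drift of $(R-L)_+^2$ is at most $d+2\leq4$ up to time $t$. Thus the expectation of $R_t^2$ on $\{H>\ve s\}$ is at most $2L^2+8t+C\leq9t$ for large $s$. This reads $\EE[Z_{\ve s}^2;H>\ve s]\leq9(1-2\theta)\ve s$. Hence $\pi\equiv0$, which proves the claim.\fin

\noindent{\bf Proof of Corollary \ref{corD}.} For i), a nonincreasing $a$ is handled by comparison with a constant, so let $a$ be nondecreasing. Take $\theta=0$ and $\eta$ constant. In the variable $v=v_d(t)$, (\ref{ID}) is a multiple of $\int^\infty Ee^{-E}dv$. It converges if $\liminf E/\ln v>1$. It diverges if $\liminf E/\ln v<1$, as one sees by integrating over $[v/2,v]$ and using the monotonicity of $E$. Varying $\eta$ gives i).

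For ii), take $\theta=\beta/(\alpha+1)<1/2$. If $d=1$ and $\eta=xL_{\rho,\alpha,\beta}$, then $E=x^{-\mu}(1-2\theta)\ln t$. Up to a power of $\ln t$, the integrand of (\ref{ID}) is $t^{-1+(1-2\theta)(1/2-x^{-\mu})}$, so the critical value is $x=2^{1/\mu}$. If $d=2$ and $\eta=x(\frac\mu{2\rho}t^\beta\ln_2t)^{-1/\mu}$, then $E=x^{-\mu}\ln_2t$ and the critical value is $x=1$.\fin

\noindent{\bf Proof of Theorem \ref{thE}.} By (\ref{radial}), $R^2$ is a squared Bessel process of dimension $2+2\nu(t)$, to which the comparison theorem \cite[Chap.~IX, Theorem 3.7]{RY} applies. Set
\begin{equation*}
\Xi(\nu,t):=\frac\nu{t^\nu-1}=\Big(\int_1^tu^{\nu-1}du\Big)^{-1}.
\end{equation*}
This function is decreasing in $\nu$. For fixed $K>0$, $\Xi(\nu,Kt)\asymp\Xi(\nu,t)$ for large $t$, uniformly in $\nu\in[0,1/2]$. If $\nu(t)\leq0$ eventually, then (\ref{IE}) diverges and $X$ is recurrent by comparison. If $\lim\nu>0$, then (\ref{IE}) converges and $X$ is transient. So we may assume that $\nu$ takes values in $(0,1/2]$ and decreases to $0$. Fix $\eta>0$.

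Assume that (\ref{IE}) converges. Let $Y$ be a Bessel process of constant index $\nu\in(0,1/2]$. Its explicit density \cite[Chap.~XI]{RY} gives $\PP_x(Y_u\leq\eta)\asymp u^{-1-\nu}$, uniformly in $\nu$, $x\leq\eta$ and $u\geq1$. We compute the mean time spent in $[0,\eta]$ during $[T,4T]$ and apply the strong Markov property, to get
\begin{equation*}
\PP_0\Big(\min_{[T,3T]}Y\leq\eta\Big)\leq\frac{CT^{-\nu}}{\int_1^Tu^{-1-\nu}du}=C\,\Xi(\nu,T).
\end{equation*}
On $[T,4T]$, $R$ dominates such a process of index $\nu(4T)$, started from $0$ at time $T$. Hence
\begin{equation*}
\PP\Big(\min_{[2T,4T]}R\leq\eta\Big)\leq C\,\Xi(\nu(4T),T)\leq C\int_{4T}^{8T}\Xi(\nu(t),t)\,\frac{dt}t,
\end{equation*}
and the Borel--Cantelli lemma along $T=2^n$ gives transience.

Assume that (\ref{IE}) diverges. We apply Proposition \ref{diffusive} to $R$, with $h=\eta$, $A$ a half-line and $g_t(z):=(2\nu+1)/(2z)$, where $\nu=\nu(\ve t)$. Hypothesis i) holds because the drift of $R^2$ is at most $3$. For $z\geq2\eta$ we have $\tau_t(z)\asymp z^2$ and $\Gamma_t(z)\leq Cz^2((z/\eta)^{2\nu}-1)/\nu$. So $t\lambda_t(t)\geq c\,\Xi(\nu(\ve t),\ve t)$, which gives hypothesis ii). Hence $R_t\leq\eta$ at arbitrarily large times.\fin

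\subsection{Behaviour under attraction: $d\geq3$}

Here the attraction competes with the transience of the Brownian motion. This creates a critical line, $d\beta=\alpha+1$, which has no counterpart in dimension one.

\begin{thm}[Attractive case]\label{thC}
Assume that $d\geq3$, $\alpha>-1$, and that $a$ is negative and monotone. Then $X$ is recurrent or transient according as $\int^\infty|a(t)|^{d/(\alpha+1)}dt$ diverges or converges.
\end{thm}

\begin{remarq}
This is the integral obtained in \cite{DHS} for a Brownian motion reflected in a ball of radius $|a(t)|^{-1/(\alpha+1)}$.
\end{remarq}

\noindent{\bf Proof of Theorem \ref{thC}.} If $a$ does not tend to $0$, the integral diverges, and by comparison we may replace $|a|$ by a smaller function which decreases to $0$ and keeps it divergent. So assume that $y_t:=|a(t)|^{-1/(\alpha+1)}$ increases to infinity. We apply Theorem \ref{test} to $R$ itself, with a constant level $h=\eta>0$. Here
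\begin{equation*}
p(z)=z^{d-1}\exp\Big(-\frac2{\alpha+1}\Big(\frac z{y_t}\Big)^{\alpha+1}\Big).
\end{equation*}
For $2\eta\leq y\leq y_t$ we get $S_t(y)\asymp1$, $M_t(y)\asymp y^d$ and $\tau_t(y)\leq Cy^2$, while $M_t(\infty)\asymp y_t^d$. We use (\ref{onepoint}) with $y=y_t$ for the lower bound and with $y=y_t\wedge t^{2/5}$ for the upper bound:
\begin{equation*}
\frac c{y_t^d+t}\leq\Lambda_t(t)\leq C\big(t^{-6/5}+y_t^{-d}\big).
\end{equation*}
By (\ref{mono}), $I=\infty$ if and only if $\int^\infty y_t^{-d}dt=\infty$. Finally, on any given ball the drift of $R^2$ exceeds $1$ for large $t$, so $\limsup R_t=\infty$ a.s. Since $\eta$ is arbitrary, Theorem \ref{test} gives the result.\fin

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{hit}.} Put $q:=1/T$, let $H_z$ be the hitting time of $z$ by $Y$, and write $\partial:=d/dS$. We use the following classical facts \cite[Chap.~4]{IM}. The decreasing function $\phi(z):=\EE_ze^{-qH_h}$ and the increasing function $\psi(z):=1/\EE_he^{-qH_z}$ both solve $d(\partial f)=qf\,dM$, with $\phi(h)=\psi(h)=1$ and $\partial\psi(h)=0$. Their Wronskian $\phi\,\partial\psi-\psi\,\partial\phi$ is the constant $N:=-\partial\phi(h)$. The process $Y$ has a symmetric transition density $k_t$ with respect to $dM$, and
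\begin{equation*}
G_q(y,z):=\int_0^\infty e^{-qt}k_t(y,z)\,dt=\frac{\psi(y\wedge z)\,\phi(y\vee z)}N .
\end{equation*}
Since $Y$ is conservative, $q\int G_q(h,\cdot)\,dM=1$, that is $\int\phi\,dM=NT$.

{\sl Step a).} We first estimate $N$; bounds of this kind are classical for strings \cite{KW}. Let $x:=\tau^{-1}(T)$, so that $S(x)=\sigma(T)$ and $M(x)=1/\sigma'(T)$. From $-\partial\phi(z)=N-q\int_h^z\phi\,dM$ we get $N-qM\leq-\partial\phi\leq N$. Moreover, $\phi(x)M(x)\leq\int\phi\,dM=NT$. Hence
\begin{equation}\label{phib}
\phi(x)\leq NT\sigma'(T)\qquad\mbox{and}\qquad\phi(z)\leq\phi(x)+N\big(S(x)-S(z)\big)\quad\mbox{for }z\leq x .
\end{equation}
Taking $z=h$ and using $T\sigma'(T)\leq\sigma(T)$ gives $1\leq2N\sigma(T)$. Integrating $N-qM\leq-\partial\phi$ over $[h,x]$ against $dS$ gives $N\sigma(T)-1\leq1$. Thus
\begin{equation}\label{Nb}
1/2\leq N\sigma(T)\leq2 .
\end{equation}

{\sl Step b).} We prove i). Two integrations by parts give
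\begin{equation*}
\int_h^x\big(S(x)-S\big)^2dM=2\int_h^x\tau\,dS=2\int_0^Tu\,\sigma'(u)\,du .
\end{equation*}
We split $\int\phi^2dM$ at $x$ and use (\ref{phib}), together with $T^2\sigma'(T)\leq2\int_0^Tu\sigma'(u)\,du$:
\begin{equation*}
\int\phi^2dM\leq\phi(x)NT+2\phi(x)^2M(x)+4N^2\int_0^Tu\,\sigma'(u)\,du\leq10N^2\int_0^Tu\,\sigma'(u)\,du .
\end{equation*}
Let $e_1,e_2$ be exponential variables of mean $T$, independent of each other and of $Y$. By the Markov property and (\ref{Nb}),
\begin{equation*}
\PP_h\big(Y\mbox{ visits }h\mbox{ during }[e_1,e_1+e_2]\big)=\EE_h\phi(Y_{e_1})=\frac qN\int\phi^2dM\leq\frac{20}T\int_0^T\frac{u\,\sigma'(u)}{\sigma(T)}\,du\leq20\,T\Lambda(T).
\end{equation*}
The interval $[e_1,e_1+e_2]$ contains $[T,32T]$ with probability at least $(1-e^{-1})e^{-32}$, and i) follows.

{\sl Step c).} We prove ii). Let $z\leq x$. Since $\partial\psi(y)=q\int_h^y\psi\,dM\leq q\psi(y)M(y)$, we have $\psi\leq e^{q\tau}$. Integrating $\partial(\phi/\psi)=-N/\psi^2$ between $x$ and $\tau^{-1}(2T)$, and using (\ref{Nb}), we find
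\begin{equation}\label{low}
\phi(z)\geq\frac{\phi(x)}{\psi(x)}\geq Ne^{-4}\big(\sigma(2T)-\sigma(T)\big)\geq\frac{e^{-4}\,T\sigma'(2T)}{2\sigma(T)}\geq\frac{e^{-4}}2\,T\lambda(2T).
\end{equation}
It remains to pass from the Laplace transform to a fixed horizon. Let $\tilde\phi,\tilde\psi,\tilde N$ correspond to $q/2$. By symmetry, $k_t(z,z)=\|k_{t/2}(z,\cdot)\|_{L^2(dM)}^2$ is nonincreasing in $t$, so $G_{q/2}(z,z)\leq2G_q(z,z)$. Also $\tilde N\leq N$, because $N=1/G_q(h,h)$. Therefore
\begin{equation*}
\tilde\phi(z)\leq\tilde\phi(z)\tilde\psi(z)=\tilde N\,G_{q/2}(z,z)\leq2\phi(z)\psi(z)\leq2e\,\phi(z).
\end{equation*}
Since $e^{-qt}\leq e^{-3}e^{-qt/2}$ for $t\geq6T$,
\begin{equation*}
\phi(z)\leq\PP_z(H_h\leq6T)+e^{-3}\tilde\phi(z)\leq\PP_z(H_h\leq6T)+\phi(z)/2 .
\end{equation*}
Together with (\ref{low}), this gives ii) with $c_0=e^{-4}/4$.\fin

\noindent{\bf Proof of Lemma \ref{sing}.} We take $p(z)=z^{d-1}\exp(-V(z)+Kz^2/T)$, with $V(z):=\frac2\mu(\ell/z)^\mu$, so that $V(h)=E$. Let $x>h$ be defined by $V(x)=E_0/2$; it is a fixed multiple of $\ell$. For large $T$ and any $m>1$,
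\begin{equation*}
\tau(m\sqrt T)\geq2e^{-E_0/2}\,T\iint_{1<y<z<m}(y/z)^{d-1}e^{K(y^2-z^2)}\,dy\,dz .
\end{equation*}
The double integral tends to infinity with $m$, whatever the sign of $K$. So $(g,h)$ is a frozen pair, and we can fix $m$, independent of $T,\ell,h$, such that $\tau(m\sqrt T)\geq T$. On $[h,m\sqrt T]$ the factor $e^{Kz^2/T}$ is bounded above and below. The substitution $v=V(z)$ then gives
\begin{equation*}
S(x)\asymp h^{2-d}\int_{E_0/2}^E\Big(\frac Ev\Big)^{\frac{2-d}\mu}e^v\,\frac{dv}v\asymp Q .
\end{equation*}
The function $z^{d-1}e^{-V(z)}$ is increasing, and comparable to $z^{d-1}$ for $z\geq x$. So, for $2x\leq z\leq m\sqrt T$,
\begin{equation*}
M(z)\asymp z^d,\qquad\tau(z)\asymp z^2,\qquad S(z)\asymp Q+z\quad(d=1),\qquad S(z)\asymp Q+\ln(z/x)\quad(d=2).
\end{equation*}
Let $u\in[\sqrt T,T]$. Since $\tau(2x)\leq CT^{1/4}<u$, we have $\tau^{-1}(u)\asymp\sqrt u$. Since $c\leq x\leq CT^{1/8}$, we also have $\ln(\tau^{-1}(u)/x)\asymp\ln u\asymp\ln T$. Hence
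\begin{equation*}
u\,\lambda(u)\asymp\frac{u^{1-d/2}}{Q+v_d(u)}\leq C\,T\chi .
\end{equation*}
Taking $u=T$ gives $\lambda(T)\geq c\chi$. Integrating over $[\sqrt T,T]$, and using $u\lambda(u)\leq1$ on $[0,\sqrt T]$, gives the bound on $\Lambda(T)$.\fin

\end{document}
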